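\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Tz}{\tilde{T}_{z}}
\newcommand{\hT}{\widehat{T}}
\newcommand{\tS}{\tilde{S}}
\newcommand{\TN}{\mathrm{TN}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\tr}{tr}

\title[The multiplicity formula for disconnected tori]{A short proof of the multiplicity formula for disconnected tori}
\author{Claude}
\date{Autonomous unpublished manuscript}
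\subjclass[2020]{11F70, 22E55}

\begin{document}

\begin{abstract}
Luo proved an automorphic multiplicity formula for the pure inner forms of $T\rtimes A$, where $T$ is a torus over a number field and $A$ is a finite group scheme. We give a short proof of his theorem in its full generality, including the local Langlands correspondence of Kaletha on which it rests. The local identity is reduced to a single coboundary for a complex $T\to T\times T$. The global formula is obtained by Fourier expansion on a finite cover of the automorphic quotient.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
For a connected reductive group over a number field, the multiplicity of a tempered representation $\eta$ in the discrete spectrum should be a sum of averages
\begin{equation}\label{eq:shape}
\frac{1}{|\mathcal{S}_{\phi}|}\sum_{x\in\mathcal{S}_{\phi}}\langle x,\eta\rangle,
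\end{equation}
one for each class of global parameters $\phi$ whose packet contains $\eta$. This expectation goes back to Labesse--Langlands~\cite{LL79} and Kottwitz~\cite{Kot84}, and Kaletha~\cite{Kal18} gave it a precise form for all inner forms. For a connected torus the finite group $\mathcal{S}_{\phi}$ is trivial.

The problem acquires content when the torus is given a group of components. Kaletha~\cite{Kal22} constructed the refined local Langlands correspondence (LLC) for such groups, and Luo~\cite{Luo23} proved the analogue of~\eqref{eq:shape} for their pure inner forms. Luo's proof has two substantial parts. The local part compares two extensions of a finite group. Following Kaletha, it opens up the construction of the Tate--Nakayama pairing and computes with hyperchains of the Weil group. The global part develops smooth induction on LF-spaces and runs Mackey theory through several intermediate adelic groups.

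We replace each part by a short argument. The theorems below are those of Kaletha and Luo, and our contribution lies in the proofs. No result of~\cite{Kal22} or~\cite{Luo23} is used as an input.

\subsection{Main results}
Let $F$ be a number field with adele ring $\A$, let $T$ be any $F$-torus, and let $A$ be a finite $F$-group scheme acting on $T$ over $F$. A cocycle $z\in Z^{1}(F,T)$ determines a pure inner form $\Tz$ of $T\rtimes A$. Put
\[
[\Tz]:=A_{T}\Tz(F)\backslash\Tz(\A),
\]
where $A_{T}$ is the identity component of the real points of the maximal $\mathbb{Q}$-split subtorus of $\mathrm{Res}_{F/\mathbb{Q}}T$.

\subsubsection{Local aspects}
A parameter $\phi_{v}$ for $T$ over $F_{v}$ gives a character $\chi_{v}$ of $T(F_{v})$. The packet $\Pi_{\phi_{v}}$ consists of the irreducible representations of $\Tz(F_{v})$ that contain $\chi_{v}$. Let $E_{v}\subseteq\Tz(F_{v})$ be the stabilizer of $\chi_{v}$, and let $\tS_{v}$ be the centralizer of $\phi_{v}$ in $\hT\rtimes A(F_{v})^{[z_{v}]}$. For $x=(t,a)\in E_{v}$ and $y=(s,a)\in\tS_{v}$ over the same $a$, set
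\[
\kappa_{v}(x,y):=\big\langle(-z_{v},t),(-\phi_{v},-a^{-1}s)\big\rangle_{\TN}^{-1}.
\]
Here tori are written additively, and $\langle\cdot,\cdot\rangle_{\TN}$ is the pairing of Kottwitz and Shelstad.

\begin{thm}[$=$ Proposition~\ref{prop:kappa} $+$ Theorem~\ref{thm:llc} $+$ \S\ref{sec:comparison}]
The function $\kappa_{v}$ is a character of the group of such pairs $(x,y)$. Twisting by it defines a bijection $\iota_{v}:\Pi_{\phi_{v}}\to\Irr(\pi_{0}(\tS_{v}),[z_{v}])$, which is the LLC of Kaletha.
\end{thm}

Multiplicativity of $\kappa_{v}$ relates three pairings, attached to the complexes $1-a$, $1-b$ and $1-ab$. We observe that all three are pairings against \emph{one} class for the complex $(1-a,1-b):T\to T\times T$. The three dual cocycles then visibly differ by a coboundary.

\subsubsection{Global aspects}
Let $\phi$ be a global parameter for $T$ whose Hecke character $\chi$ is trivial on $A_{T}$. The group $\Delta:=A(F)^{[z]}=\Tz(F)/T(F)$ acts on such characters. Write $\Delta^{\chi}$ for the stabilizer of $\chi$, and $[[\phi]]$ for the set of parameters whose Hecke character lies in $\Delta\cdot\chi$. In~\cite{Luo23} these are called $A(F)^{[z],\chi}$ and the near-$A(F)^{[z]}$-equivalence class of $\phi$. The adelic packet is
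\[
\Pi_{\phi}:=\{\otimes_{v}'\eta_{v}\mid\eta_{v}\in\Pi_{\phi_{v}},\ \iota_{v}(\eta_{v})\text{ is trivial for almost all }v\}.
\]
Given $a\in\Delta^{\chi}$ and $\eta\in\Pi_{\phi}$, choose lifts $\gamma\in\Tz(F)$ and $y_{v}\in\tS_{v}$ of $a$, and put
\begin{equation}\label{eq:pairing}
\langle a,\eta\rangle:=\prod_{v}\kappa_{v}(\gamma,y_{v})\,\tr\iota_{v}(\eta_{v})(y_{v}).
\end{equation}
This is Luo's pairing. The following is his main theorem \cite[Theorems~1.2, 1.3 and~9.9]{Luo23}.

\begin{thm}\label{thm:main}
\leavevmode
\begin{enumerate}[label=\textup{(\arabic*)}]
\item Almost all factors in~\eqref{eq:pairing} equal $1$, and the product is independent of the lifts.
\item The space $L^{2}([\Tz])$ is the Hilbert direct sum of the invariant subspaces $L^{2}_{[[\phi]]}$ defined in~\eqref{eq:blocks}. Each $L^{2}_{[[\phi]]}$ is a Hilbert direct sum of completions of members of $\Pi_{\phi}$, and $\eta\in\Pi_{\phi}$ occurs in it with multiplicity
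\[
m_{\eta,\phi}=\frac{1}{|\Delta^{\chi}|}\sum_{a\in\Delta^{\chi}}\langle a,\eta\rangle.
\]
\item Any smooth irreducible admissible representation $\eta$ of $\Tz(\A)$ lies in $\Pi_{\phi}$ for at most finitely many classes $[[\phi]]$. Its multiplicity in $L^{2}([\Tz])$ is the finite number
\[
m_{\eta}=\sum_{[[\phi]]\,:\,\eta\in\Pi_{\phi}}m_{\eta,\phi},
\]
and $L^{2}([\Tz])=\widehat{\bigoplus}_{\eta}\,\widehat{\eta}^{\,\oplus m_{\eta}}$, where $\widehat{\eta}$ is the Hilbert completion of $\eta$.
\end{enumerate}
\end{thm}

We work on the finite cover $A_{T}T(F)\backslash\Tz(\A)$ of $[\Tz]$, on which the compact abelian group $A_{T}T(F)\backslash T(\A)$ acts from the left. Fourier expansion shows that $m_{\eta,\phi}$ is the dimension of the $\Delta^{\chi}$-invariants in $\Hom_{T(\A)}(\eta,\chi)$. The pairing~\eqref{eq:pairing} is a trace on this finite-dimensional space.

\subsubsection{Earlier work}
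The multiplicativity of $\kappa_{v}$ is the content of \cite[Proposition~8.1]{Kal22} and \cite[Theorem~6.8]{Luo23}. Our argument is closest to \cite[Theorem~3.4]{Luo23}, where functoriality and a coboundary dispose of the last term of a hyperchain computation. The complex $T\to T\times T$ lets that idea do the whole job. One may think of $\kappa_{v}$ as the action of a stabilizer on a fibre of a Poincar\'e line bundle, of the kind conjectured by Zhu~\cite{Zhu20} and constructed by Fu~\cite{Fu25} over non-archimedean fields. We do not use this picture.

Three global ideas come from \cite[\S\S8.3, 9.2--9.4]{Luo23} and are reproved here: trivializing $z$ integrally at almost all places, factorizing the representation induced from $\chi$, and recognizing $\langle\cdot,\eta\rangle$ as a character. Expansion along an abelian normal subgroup is Mackey's method~\cite{Mac58}; see \cite[\S3.1]{Won26} for a recent automorphic use of it. Counting multiplicities by invariant functionals goes back to~\cite{GGPS69}.

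\subsection{Structure of the paper}
Chapters~\ref{sec:notation} and~\ref{sec:TN} fix notation and state the duality results for connected tori that we need. Chapter~\ref{sec:llc} constructs the LLC, and Chapter~\ref{sec:packets} sets up the adelic packets. Chapter~\ref{sec:automorphic} decomposes the $L^{2}$-space, and Chapter~\ref{sec:formula} finishes the proof of Theorem~\ref{thm:main}.

\section{Notation}\label{sec:notation}
Let $F$ be a local or global field of characteristic $0$, with Galois group $\Gamma$ and Weil group $W_{F}$. Cocycles are continuous. Points of tori and cochains with values in tori are written additively when they occur as coordinates. Thus $\partial t(\sigma)=\sigma t-t$ and $(t,a)(t',a')=(t+at',aa')$.

The dual torus is $\hT=\Hom(X_{*}(T),\C^{\times})$. The group $A(F)$ acts on it in such a way that the dual of $a:T\to T$ is $a^{-1}:\hT\to\hT$. A parameter for $T$ is a cocycle $\phi\in Z^{1}(W_{F},\hT)$, identified with the map $w\mapsto\phi(w)\rtimes w$.

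The group $\Tz$ is $T\rtimes A$ with $\sigma\in\Gamma$ acting by $\mathrm{Int}(z(\sigma))\circ\sigma$. Therefore
\begin{equation}\label{eq:points}
\Tz(F)=\{(t,a)\in T(\bar{F})\rtimes A(F)\mid\partial t=(a-1)z\}.
\end{equation}
It is an extension by $T(F)$ of the stabilizer $A(F)^{[z]}$ of the class of $z$.

\section{The Tate--Nakayama pairing for hypercohomology}\label{sec:TN}
Let $F$ be local. Langlands~\cite{Lan97} gives an isomorphism $\phi\mapsto\chi_{\phi}$ from $H^{1}(W_{F},\hT)$ to the group of continuous characters of $T(F)$. Tate--Nakayama duality, in the form of~\cite{Kot84}, gives an isomorphism $c\mapsto[c]$ from $H^{1}(F,T)$ to the character group of $\pi_{0}(\hT^{\,\Gamma})$. Both are natural in $T$.

Let $f:T\to U$ be a morphism of $F$-tori. A \emph{hypercocycle} for $f$ is a pair $(c,u)\in Z^{1}(F,T)\times U(\bar{F})$ with $f(c)=\partial u$. The \emph{hypercoboundaries} are the pairs $(\partial t,f(t))$. Dually, a hypercocycle for $\hat{f}:\widehat{U}\to\hT$ is a pair $(\psi,s)\in Z^{1}(W_{F},\widehat{U})\times\hT$ with $\hat{f}(\psi)=\partial s$, and the hypercoboundaries are the pairs $(\partial r,\hat{f}(r))$.

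\begin{fact}[{\cite[Appendix~A.3]{KS99}, with the sign as in \cite[\S4.3]{KS12}}]\label{fact:KS}
The $\C^{\times}$-valued pairing $\langle\cdot,\cdot\rangle_{\TN}$ between hypercocycles for $f$ and for $\hat{f}$ has the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item It is a homomorphism in each variable, and it is trivial on hypercoboundaries.
\item Let $g:U\to V$ be a morphism of $F$-tori. If $(c,u)$ is a hypercocycle for $f$ and $(\psi,s)$ is one for $\hat{f}\hat{g}$, then
\[
\langle(c,g(u)),(\psi,s)\rangle_{\TN}=\langle(c,u),(\hat{g}(\psi),s)\rangle_{\TN}.
\]
\item $\langle(0,u),(\psi,s)\rangle_{\TN}=\chi_{\psi}(u)$ for $u\in U(F)$, and $\langle(c,u),(0,s)\rangle_{\TN}=[c](s)$ for $s\in\hT^{\,\Gamma}$.
\end{enumerate}
\end{fact}

Property~(ii) is functoriality for the morphism of complexes $(\mathrm{id},g)$. It is built into the construction, every step of which is natural in the cocharacter lattices once a common splitting field is fixed. We use nothing else about this pairing.

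\section{The LLC for disconnected tori}\label{sec:llc}
In this chapter $F$ is local. Fix a parameter $\phi$ and put $\chi=\chi_{\phi}$.

\subsection{The group side and the dual side}
Let $B\subseteq A(F)^{[z]}$ be the stabilizer of the class of $\phi$, or equivalently of $\chi$. Its preimage $E\subseteq\Tz(F)$ is the stabilizer of $\chi$ under conjugation. The centralizer of $\phi$ in $\hT\rtimes A(F)^{[z]}$ is
\begin{equation}\label{eq:centralizer}
\tS=\{(s,a)\in\hT\rtimes B\mid\partial s=(a-1)\phi\}.
\end{equation}
Both $E$ and $\tS$ surject onto $B$, with kernels $T(F)$ and $\hT^{\,\Gamma}$.

Irreducible admissible representations of $\Tz(F)$ are finite-dimensional, since $T(F)$ is abelian of finite index. Let $\Pi_{\phi}$ be the set of those $\eta$ whose $\chi$-eigenspace $\bar{\eta}$ is nonzero. By Clifford's theorem~\cite{Cli37}, $\eta$ is the direct sum of its $T(F)$-eigenspaces, and $\Tz(F)$ permutes them transitively. Moreover, $\eta\mapsto\bar{\eta}$ is a bijection from $\Pi_{\phi}$ to the set of irreducible representations of $E$ on which $T(F)$ acts by $\chi$. Its inverse is induction.

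Let $\Irr(\pi_{0}(\tS),[z])$ be the set of irreducible representations of $\tS$ on which $\hT^{\,\Gamma}$ acts by $[z]$. They factor through $\pi_{0}(\tS)$. As $B$ fixes $[z]$, it would be equivalent to ask only that $[z]$ occur.

\subsection{A character of the fibre product}
Let $P:=E\times_{B}\tS$. For $(x,y)\in P$ write $x=(t,a)$ and $y^{-1}=(u,a^{-1})$. By \eqref{eq:points} and~\eqref{eq:centralizer}, $(-z,t)$ is a hypercocycle for $1-a$, and $(-\phi,u)$ is one for the dual map $1-a^{-1}$. Put
\[
\kappa(x,y):=\langle(-z,t),(-\phi,u)\rangle_{\TN}^{-1}.
\]
If $y=(s,a)$ then $u=-a^{-1}s$, so this is the function of the introduction.

\begin{prop}\label{prop:kappa}
The function $\kappa$ is a character of $P$. Its restriction to $T(F)\times\hT^{\,\Gamma}$ is $(t,s)\mapsto\chi(t)\,[z](s)^{-1}$.
\end{prop}

\begin{proof}
Put $\psi=-\phi$. Take $(x_{1},y_{1})$ and $(x_{2},y_{2})$ in $P$, and write
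\[
x_{1}=(t_{1},a),\quad x_{2}=(t_{2},b),\quad y_{1}^{-1}=(u_{1},a^{-1}),\quad y_{2}^{-1}=(u_{2},b^{-1}).
\]
Then $x_{1}x_{2}=(t_{1}+at_{2},ab)$ and $(y_{1}y_{2})^{-1}=(u_{2}+b^{-1}u_{1},(ab)^{-1})$. Consider
\[
f=(1-a,1-b):T\to T\times T,\qquad\hat{f}(p,q)=(1-a^{-1})p+(1-b^{-1})q,
\]
and the hypercocycle $\xi=(-z,(t_{1},t_{2}))$ for $f$. The three maps $g:T\times T\to T$ sending $(p,q)$ to $p$, $q$ and $p+aq$ satisfy $gf=1-a$, $1-b$ and $1-ab$, respectively. Their duals send $r$ to $(r,0)$, $(0,r)$ and $(r,a^{-1}r)$. So Fact~\ref{fact:KS}(ii) gives
\begin{align*}
\kappa(x_{1},y_{1})^{-1}&=\big\langle\xi,\ ((\psi,0),\,u_{1})\big\rangle_{\TN},\\
\kappa(x_{2},y_{2})^{-1}&=\big\langle\xi,\ ((0,\psi),\,u_{2})\big\rangle_{\TN},\\
\kappa(x_{1}x_{2},y_{1}y_{2})^{-1}&=\big\langle\xi,\ ((\psi,a^{-1}\psi),\,u_{2}+b^{-1}u_{1})\big\rangle_{\TN}.
\end{align*}
Add the first two dual hypercocycles and subtract the third. Since $(1-a^{-1})\psi=\partial u_{1}$, the result is
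\[
\big((0,(1-a^{-1})\psi),\,(1-b^{-1})u_{1}\big)=\big(\partial(0,u_{1}),\,\hat{f}(0,u_{1})\big).
\]
This is a hypercoboundary, so $\kappa$ is multiplicative by Fact~\ref{fact:KS}(i).

In particular $\kappa(1,1)=1$. For $t\in T(F)$ and $s\in\hT^{\,\Gamma}$, parts (i) and~(iii) now give
\begin{align*}
\kappa((t,1),(s,1))^{-1}
&=\kappa(1,1)^{-1}\,\langle(-z,0),(0,-s)\rangle_{\TN}\,\langle(0,t),(\psi,-s)\rangle_{\TN}\\
&=[z](s)\,\chi(t)^{-1}.\qedhere
\end{align*}
\end{proof}

\subsection{Construction of the correspondence}

\begin{thm}\label{thm:llc}
There is a bijection $\iota:\Pi_{\phi}\to\Irr(\pi_{0}(\tS),[z])$ characterized by
\begin{equation}\label{eq:llc}
\bar{\eta}(x)=\kappa(x,y)\,\iota(\eta)(y)\qquad\text{for all }(x,y)\in P.
\end{equation}
\end{thm}

\begin{proof}
We have $E=P/\hT^{\,\Gamma}$ and $\tS=P/T(F)$. Hence the representations $\bar{\eta}$ are the irreducible representations of $P$ on which $T(F)\times\hT^{\,\Gamma}$ acts by $\chi\boxtimes1$. Likewise, $\Irr(\pi_{0}(\tS),[z])$ consists of those on which it acts by $1\boxtimes[z]$. By Proposition~\ref{prop:kappa}, twisting by $\kappa$ carries the second set bijectively to the first.
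\end{proof}

\subsection{Comparison with the earlier constructions}\label{sec:comparison}
Put $\rho=\iota(\eta)$. Taking $x=(t,a^{-1})$ and $y=(s,a)^{-1}$ turns~\eqref{eq:llc} into
\begin{equation}\label{eq:related}
\rho(s,a)\,\bar{\eta}(t,a^{-1})=\langle(-z,t),(-\phi,s)\rangle_{\TN}^{-1},
\end{equation}
which is the relation defining Luo's bijection \cite[Definition~6.5]{Luo23}.

Kaletha's definition (\cite[\S8]{Kal22}, recalled in \cite[\S6.4]{Luo23}) uses lifts $x_{a}=(t_{a},a)\in E$ and $y_{a}=(s_{a},a)\in\tS$ of each $a\in B$, with $x_{1}=1$ and $y_{1}=1$. It attaches to $\eta$ the $[z]$-isotypic representation sending $y_{a}$ to $h(a)^{-1}\bar{\eta}(x_{a})$, where
\[
h(a)=\chi(x_{a^{-1}}x_{a})\,\langle(-z,t_{a^{-1}}),(-\phi,s_{a})\rangle_{\TN}.
\]
Since $\bar{\eta}(x_{a^{-1}})^{-1}=\chi(x_{a^{-1}}x_{a})^{-1}\bar{\eta}(x_{a})$, equation~\eqref{eq:related} gives the same value for $\rho(y_{a})$. Thus $\iota$ is also Kaletha's bijection.

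\section{Adelic $L$-packets}\label{sec:packets}

\subsection{The global setting}
From now on $F$ is a number field. We abbreviate
\[
G=\Tz(\A),\quad N=T(\A),\quad G_{v}=\Tz(F_{v}),\quad N_{v}=T(F_{v}),\quad\Lambda=A_{T}T(F).
\]
The subgroup $\Lambda$ is closed and cocompact in $N$. Let $H(T)$ be the character group of $\Lambda\backslash N$.

By~\cite{Lan97}, each global parameter $\phi$ determines a character $\chi$ of $T(F)\backslash N$ with local components $\chi_{\phi_{v}}$, and every continuous character arises in this way. We consider only parameters with $\chi\in H(T)$. The classes $[[\phi]]$ then correspond bijectively to the $\Delta$-orbits in $H(T)$. The objects of Chapter~\ref{sec:llc} attached to $\phi_{v}$ receive a subscript $v$.

Choose a finite Galois extension $L/F$ that splits $T$ and $A$, such that $z$ is inflated from $Z^{1}(\Gal(L/F),T(L))$. For a finite place $w$ of $L$ put $T(\cO_{w})=X_{*}(T)\otimes\cO_{w}^{\times}$. Let $\Sigma_{0}$ be the finite set of places $v$ that are archimedean, or ramify in $L$, or lie below some $w$ for which $z$ does not take values in $T(\cO_{w})$. For $v\notin\Sigma_{0}$, with $w$ the chosen place above $v$, put
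\[
K_{v}=G_{v}\cap\big(T(\cO_{w})\rtimes A(L)\big).
\]
These are the groups of integral points of the model of $\Tz$ obtained by descent from $L$ away from $\Sigma_{0}$. So $G$ is the restricted product of the $G_{v}$ with respect to the $K_{v}$.

The letter $\Sigma$ will denote a finite set of places containing $\Sigma_{0}$. We write $G_{\Sigma}=\prod_{v\in\Sigma}G_{v}$ and $K^{\Sigma}=\prod_{v\notin\Sigma}K_{v}$. The groups $K^{\Sigma}$ shrink to $\{1\}$ as $\Sigma$ grows. Hence, in any unitary representation, averaging over $K^{\Sigma}$ converges strongly to the identity.

\subsection{Unramified places}
Let $\Sigma_{\chi}$ be the union of $\Sigma_{0}$ and the finitely many other places where $\chi_{v}$ is nontrivial on $N_{v}\cap K_{v}$.

\begin{lem}\label{lem:unram}
For $v\notin\Sigma_{0}$, the class of $z_{v}$ is trivial and $G_{v}=N_{v}K_{v}$. For $v\notin\Sigma_{\chi}$, the following also hold.
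\begin{enumerate}[label=\textup{(\arabic*)}]
\item $\kappa_{v}(x,y)=1$ whenever $(x,y)\in P_{v}$ and $x\in K_{v}$.
\item For $\eta_{v}\in\Pi_{\phi_{v}}$, the space $\eta_{v}^{K_{v}}$ is nonzero if and only if $\iota_{v}(\eta_{v})$ is trivial. In that case it is a line, and it projects isomorphically onto $\bar{\eta}_{v}$.
\end{enumerate}
\end{lem}

\begin{proof}
As $L_{w}/F_{v}$ is unramified, $H^{1}(\Gal(L_{w}/F_{v}),T(\cO_{w}))=0$ by Lang's theorem and Hensel's lemma \cite[Theorem~6.8]{PR94}. Write $z_{v}=\partial d$ with $d\in T(\cO_{w})$. By~\eqref{eq:points}, the elements of $G_{v}$ are the pairs
\[
x=(t_{0}-(1-a)d,\ a),\qquad t_{0}\in N_{v},\quad a\in A(F_{v}),
\]
and $x\in K_{v}$ exactly when $t_{0}\in N_{v}\cap K_{v}$. This proves $G_{v}=N_{v}K_{v}$. The hypercocycle attached to $x$ is $(0,t_{0})-(\partial d,(1-a)d)$. So $\kappa_{v}(x,y)=\chi_{v}(t_{0})$ by Fact~\ref{fact:KS}(i) and~(iii), which proves~(1).

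Since $G_{v}=N_{v}K_{v}$, the group $K_{v}$ permutes the $N_{v}$-eigenspaces of $\eta_{v}$ transitively. Projection therefore identifies $\eta_{v}^{K_{v}}$ with the $(K_{v}\cap E_{v})$-invariants in $\bar{\eta}_{v}$. For the same reason, $K_{v}\cap E_{v}$ surjects onto $B_{v}$. By (1) and~\eqref{eq:llc}, these invariants are therefore the $\tS_{v}$-invariants of the irreducible representation $\iota_{v}(\eta_{v})$. This proves~(2).
\end{proof}

In particular $N\backslash G=\prod_{v}N_{v}\backslash G_{v}$ is a compact group.

\subsection{The packets}\label{sec:completions}
By Lemma~\ref{lem:unram}, $\Pi_{\phi}$ is the set of restricted tensor products $\eta=\otimes_{v}'\eta_{v}$ in which every $\eta_{v}$ contains $\chi_{v}$ and almost every $\eta_{v}$ has a $K_{v}$-fixed unit vector $e_{v}$. Each $\eta_{v}$ is unitary, since it embeds in $\Ind_{N_{v}}^{G_{v}}\chi_{v}$. This description shows that $\Pi_{\phi}$ depends only on $[[\phi]]$.

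We recall the standard properties of these products. A representation of $G$ that is smooth and admissible is the union of its $K^{\Sigma}$-fixed subspaces, and its $K$-fixed subspace is finite-dimensional for every compact open $K$ in the finite adelic points. For $\eta\in\Pi_{\phi}$ and $\Sigma$ large, the space
\[
\eta_{\Sigma}:=\eta^{K^{\Sigma}}=\bigotimes_{v\in\Sigma}\eta_{v}
\]
is a finite-dimensional irreducible representation of $G_{\Sigma}$. It follows that $\eta$ is smooth, admissible and irreducible, with an invariant inner product that is unique up to a scalar. Averaging over $K^{\Sigma}$ shows that $\widehat{\eta}^{\,K^{\Sigma}}=\eta_{\Sigma}$ and that the completion $\widehat{\eta}$ is irreducible.

Consequently a $G$-map from a smooth admissible representation to $\widehat{\eta}$ takes values in $\eta$. Let $V$ be a Hilbert direct sum of completions of packet members, and let $\eta'$ be smooth, irreducible and admissible. By Schur's lemma, $\dim\Hom_{G}(\eta',V)$ is then the number of summands that are completions of $\eta'$. This is the \emph{multiplicity} of $\eta'$ in $V$.

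\begin{lem}\label{lem:finite}
A given representation $\eta$ lies in $\Pi_{\phi}$ for at most finitely many classes $[[\phi]]$.
\end{lem}

\begin{proof}
Suppose that $\eta$ lies in the packets attached to $\chi$ and $\chi'$. For each $v$, both $\chi_{v}$ and $\chi'_{v}$ occur in $\eta_{v}$, so they are $G_{v}$-conjugate. Thus $\chi'$ lies in the orbit of $\chi$ under the compact group $N\backslash G$. This orbit is a compact subset of the Pontryagin dual of $N$. The subgroup $H(T)$ is closed and discrete there, because $\Lambda$ is cocompact. So the two sets have finite intersection.
\end{proof}

\section{Multiplicity on the automorphic side}\label{sec:automorphic}

\subsection{Fourier expansion on a finite cover}
Give $\Lambda\backslash G$ the right $G$-invariant probability measure
\[
f\longmapsto\int_{N\backslash G}\int_{\Lambda\backslash N}f(ng)\,dn\,dg,
\]
where $dn$ and $dg$ are the Haar probability measures of the two compact groups. Both $N$ and $\Tz(F)$ normalize $\Lambda$, the latter because it acts on $T$ by $F$-automorphisms. So they act on $L^{2}(\Lambda\backslash G)$ by left translation, $(\gamma f)(g)=f(\gamma^{-1}g)$, commuting with the right action of $G$. These actions are unitary, since translations and automorphisms of a compact group preserve its Haar measure. They factor through $\Lambda\backslash N$ and $\Delta$, respectively.

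Decomposing under the compact abelian group $\Lambda\backslash N$ gives
\[
L^{2}(\Lambda\backslash G)=\widehat{\bigoplus_{\chi\in H(T)}}\widehat{I}(\chi),\qquad\widehat{I}(\chi):=\{f\mid f(ng)=\chi(n)f(g)\text{ for }n\in N\}.
\]
An element $a\in\Delta$ carries $\widehat{I}(\chi)$ to $\widehat{I}(a\chi)$. Now $[\Tz]$ is the quotient of $\Lambda\backslash G$ by $\Delta$, and its invariant measure is the image of the one above. Taking $\Delta$-invariants, we obtain
\begin{equation}\label{eq:blocks}
L^{2}([\Tz])=\widehat{\bigoplus_{[[\phi]]}}L^{2}_{[[\phi]]},\qquad
L^{2}_{[[\phi]]}:=\Big(\bigoplus_{\chi'\in\Delta\cdot\chi}\widehat{I}(\chi')\Big)^{\Delta}\cong\widehat{I}(\chi)^{\Delta^{\chi}}.
\end{equation}
The last isomorphism is the projection to $\widehat{I}(\chi)$, which is unitary up to a scalar.

\subsection{The multiplicity space}
For a representation $\eta$ of $G$ put
\[
M(\eta,\chi):=\Hom_{N}(\eta,\chi).
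\]
We let $a\in\Delta^{\chi}$ act on this space by $\ell\mapsto\ell\circ\eta(\gamma)^{-1}$, where $\gamma\in\Tz(F)$ lifts $a$. The choice of $\gamma$ is immaterial, as $\chi$ is trivial on $T(F)$.

\begin{prop}\label{prop:automorphic}
The space $L^{2}_{[[\phi]]}$ is a Hilbert direct sum of completions of members of $\Pi_{\phi}$. The multiplicity in it of a smooth irreducible admissible representation $\eta$ is $\dim M(\eta,\chi)^{\Delta^{\chi}}$.
\end{prop}

\begin{proof}
Let $I(\chi)$ be the space of functions on $G$ that satisfy $f(ng)=\chi(n)f(g)$ and are right invariant under some $K^{\Sigma}$. They are continuous, because $NK^{\Sigma}$ is open. Averaging continuous functions over $K^{\Sigma}$ shows that $I(\chi)$ is dense in $\widehat{I}(\chi)$.

Put $I_{v}=\Ind_{N_{v}}^{G_{v}}\chi_{v}$. For $\Sigma\supseteq\Sigma_{\chi}$ we have $G=NG_{\Sigma}K^{\Sigma}$, and $\chi$ is trivial on $N\cap K^{\Sigma}$. So restriction to $G_{\Sigma}$ is an isometric isomorphism
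\[
I(\chi)^{K^{\Sigma}}\xrightarrow{\ \sim\ }\bigotimes_{v\in\Sigma}I_{v}.
\]
This space is finite-dimensional, hence it is all of $\widehat{I}(\chi)^{K^{\Sigma}}$. Letting $\Sigma$ grow, we find $I(\chi)=\otimes_{v}'I_{v}$, the product being restricted with respect to the lines $I_{v}^{K_{v}}$.

Write each finite-dimensional unitary representation $I_{v}$ as an orthogonal sum of irreducible ones. By Frobenius reciprocity the summands lie in $\Pi_{\phi_{v}}$. For $v\notin\Sigma_{\chi}$, the line $I_{v}^{K_{v}}$ lies in one of them. Expanding the tensor product writes $I(\chi)$ as an orthogonal sum of members of $\Pi_{\phi}$. Thus $\widehat{I}(\chi)$ is a Hilbert direct sum of their completions. The same then holds for every nonzero closed invariant subspace: some summand projects nontrivially to it and yields a copy of itself there by Schur's lemma, and one concludes by Zorn's lemma. In view of~\eqref{eq:blocks}, this proves the first assertion.

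A $G$-map $\Psi:\eta\to\widehat{I}(\chi)$ takes values in $I(\chi)$, so it defines a functional $\ell(x)=\Psi(x)(1)$. This gives an isomorphism
\[
\Hom_{G}(\eta,\widehat{I}(\chi))\cong M(\eta,\chi),
\]
whose inverse is $\Psi(x)(g)=\ell(\eta(g)x)$. It is $\Delta^{\chi}$-equivariant, because $\Psi(x)(\gamma^{-1})=\ell(\eta(\gamma)^{-1}x)$. Taking invariants and using~\eqref{eq:blocks} proves the second assertion.
\end{proof}

\section{The multiplicity formula}\label{sec:formula}

\subsection{The pairing as a trace}

\begin{prop}\label{prop:trace}
Let $\eta\in\Pi_{\phi}$ and $a\in\Delta^{\chi}$. Then $M(\eta,\chi)$ is finite-dimensional. For any choice of lifts, almost all factors in~\eqref{eq:pairing} equal $1$, and
\[
\langle a,\eta\rangle=\tr\big(a^{-1}\mid M(\eta,\chi)\big).
\]
\end{prop}

\begin{proof}
Let $\gamma\in\Tz(F)$ lift $a$. It fixes $\chi$, so it lies in every $E_{v}$, and lifts $y_{v}\in\tS_{v}$ of $a$ exist. Choose $\Sigma\supseteq\Sigma_{\chi}$ such that $\gamma\in K_{v}$ and $\iota_{v}(\eta_{v})$ is trivial for all $v\notin\Sigma$. By Lemma~\ref{lem:unram}(1), the factors of~\eqref{eq:pairing} outside $\Sigma$ equal $1$.

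We claim that restriction of functionals to $\eta_{\Sigma}$ is an isomorphism
\[
M(\eta,\chi)\xrightarrow{\ \sim\ }\bigotimes_{v\in\Sigma}\Hom_{N_{v}}(\eta_{v},\chi_{v})=\bigotimes_{v\in\Sigma}\bar{\eta}_{v}^{\,*}.
\]
For $v\notin\Sigma$, the set $N_{v}e_{v}=G_{v}e_{v}$ spans $\eta_{v}$. So the $N$-translates of $\eta_{\Sigma}$ span $\eta$, and the map is injective. By Lemma~\ref{lem:unram}(2), for each $v\notin\Sigma$ there is $\ell_{v}\in\Hom_{N_{v}}(\eta_{v},\chi_{v})$ with $\ell_{v}(e_{v})=1$. Tensoring with these functionals shows that the map is surjective.

The element $\gamma$ preserves $\eta_{\Sigma}$ and acts on it through its components in $\Sigma$. Hence $a^{-1}$ acts on $M(\eta,\chi)$ as the transpose of $\bigotimes_{v\in\Sigma}\bar{\eta}_{v}(\gamma)$. By~\eqref{eq:llc}, its trace is
\[
\prod_{v\in\Sigma}\tr\bar{\eta}_{v}(\gamma)=\prod_{v\in\Sigma}\kappa_{v}(\gamma,y_{v})\,\tr\iota_{v}(\eta_{v})(y_{v})=\langle a,\eta\rangle.\qedhere
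\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Part~(1) follows from Proposition~\ref{prop:trace}, since the trace there does not depend on the lifts.

The decompositions in part~(2) are \eqref{eq:blocks} and Proposition~\ref{prop:automorphic}. For $\eta\in\Pi_{\phi}$, Propositions~\ref{prop:automorphic} and~\ref{prop:trace} give
\[
m_{\eta,\phi}=\dim M(\eta,\chi)^{\Delta^{\chi}}
=\frac{1}{|\Delta^{\chi}|}\sum_{a\in\Delta^{\chi}}\tr\big(a^{-1}\mid M(\eta,\chi)\big)
=\frac{1}{|\Delta^{\chi}|}\sum_{a\in\Delta^{\chi}}\langle a,\eta\rangle.
\]

By part~(2), $L^{2}([\Tz])$ is a Hilbert direct sum of completions of packet members, and $\eta$ can occur in $L^{2}_{[[\phi]]}$ only if $\eta\in\Pi_{\phi}$. Lemma~\ref{lem:finite} leaves finitely many such classes. Adding their contributions proves part~(3). \qed

\begin{rmk}
The space $\widehat{I}(\chi)^{\Delta^{\chi}}$ consists of the square-integrable functions with $f(n\gamma g)=\chi(n)f(g)$ for all $n\in N$ and all $\gamma\in\Tz(F)$ fixing $\chi$. This is the space $\overline{U}_{\chi}$ of \textup{\cite[\S8.2]{Luo23}}, so our $m_{\eta,\phi}$ is Luo's $[[\phi]]$-contribution. He also counts multiplicities in $\mathcal{A}(\Tz)$, the algebraic direct sum of the smooth parts of these spaces. The numbers agree, because a $G$-map from $\eta$ to $L^{2}([\Tz])$ has only finitely many nonzero components in~\eqref{eq:blocks}, and each takes values in smooth vectors.
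\end{rmk}

\end{document}
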